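\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kronecker sets and the relaxation conjecture}
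\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shnirelman's relaxation conjecture predicts that the weak limits of an ideal flow at infinite time have precompact orbits. We show that this prediction fails, with $C^\infty$ initial data, for the 2D Euler equation on the plane, for the 3D Euler equation on the flat torus, for the 2D Euler equation with variable density, and for the Vlasov--Poisson equation near a Maxwellian in dimension $d\ge2$. In the 3D example an arbitrarily large fraction of the energy passes to arbitrarily small scales and comes back, infinitely many times. In the kinetic example the coarse-grained entropy has no limit. We also characterize the integrable flows on an annulus for which every passive scalar relaxes. The original setting of the conjecture, a homogeneous fluid in a compact 2D domain, remains open.
\end{abstract}

\section{Introduction}\label{s1}

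The equations of ideal fluids and collisionless plasmas are reversible in time, and yet their solutions appear to settle down. The usual explanation is mixing: a part of the solution moves to ever finer scales, disappears in the weak limit, and never returns. In this paper we construct smooth solutions for which the lost part does return, again and again.

The expected behavior was formulated most precisely for the Euler equation
\begin{equation}\label{euler}
\p_tu+u\cdot\nabla u=-\nabla p\,,\qquad \diver u=0\,,
\end{equation}
in a compact 2D domain, where the vorticity $\omega=\curl u$ satisfies
\begin{equation}\label{vort}
\p_t\omega+u\cdot\nabla\omega=0\,.
\end{equation}
For bounded vorticity, \v Sver\'ak proved that \emph{some} weak limit of $\omega(t)$ as $t\to\infty$ has an orbit that is precompact in $L^2$, see~\cite{Sv} and~\cite[Theorem~5]{DD}. Shnirelman~\cite{Sh} conjectured that \emph{every} weak limit of every solution has this property, see~\cite[Conjecture~4]{DE} and~\cite[Conjecture~4.5]{El}. We call it \emph{relaxation}. The same question can be asked for any conservative equation with a mixing mechanism. It is natural for the 3D Euler equation, where the energy takes over the role of the enstrophy, and for the Vlasov--Poisson equation, where irreversible mixing underlies Lynden-Bell's theory~\cite{LB}.

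Relaxation holds for small Gevrey perturbations of stable shear flows~\cite{BM,IJ,MZ} and of stable homogeneous plasmas~\cite{MV}. It is compatible with periodic and quasi-periodic solutions~\cite{CF,EPT}, whose orbits are precompact. It is also compatible with the plasma echoes constructed in~\cite{Be,GNR}, which are finite in number or have amplitudes tending to zero. The closest result in the opposite direction is due to Suleiman~\cite{Su}, who found weakly dense orbits among scale-invariant solutions of~\eqref{vort}. Those solutions are rough and have infinite energy and enstrophy, and at each return they use a part of the initial datum that has not been used before. When the conserved $L^2$-norm is finite, the same material has to be lost and recovered each time.

Our main mechanism is the following. Consider an integrable flow whose invariant circles carry a passive quantity. Where the frequency has nonzero derivative, this quantity is mixed irreversibly. However, a smooth frequency function can be critical on a Cantor set of positive measure and still take a different value on each circle of that set. We choose these values to form a Kronecker set. The phases of the circles then come arbitrarily close to any prescribed configuration, including the initial one.

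We prove three main results. First, \emph{arbitrarily small smooth perturbations of a Kolmogorov flow on $\T^3$ give global smooth solutions of the Euler equation which do not relax; almost all of their energy escapes to arbitrarily small scales and returns infinitely often}, see Theorem~\ref{t3D}. Second, \emph{for $d\ge2$ the Vlasov--Poisson equation on $\T^d$ has smooth solutions, uniformly close to the Maxwellian, which do not relax and whose coarse-grained entropy has no limit}, see Theorem~\ref{tVP}. In both cases we find the whole weak limit set. It is an infinite-dimensional convex set containing exactly one precompact orbit, so the analogue of \v Sver\'ak's theorem cannot be improved. Third, \emph{the 2D Euler equation on $\R^2$ has a solution in the Schwartz class which is recurrent, but whose orbit is not precompact, even modulo translations}, see Theorem~\ref{tplane}. Here the loss of compactness comes from excursions to spatial infinity and not from mixing.

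We stress that we do not settle the conjecture for a homogeneous fluid in a compact 2D domain. Remark~\ref{last} explains why the present constructions do not reach it.

The ingredients are classical. The passive component of a 3D shear flow was used by DiPerna and Majda~\cite{DM} and by Bardos and Titi~\cite{BT}. The steady plasma waves are those of Bernstein, Greene and Kruskal~\cite{BGK}; for such waves near homogeneous equilibria see Lin and Zeng~\cite{LZ}. Producing Kronecker sets by a category argument in a space of functions is an idea of Kaufman~\cite{Ka}. Placing a compactly supported flow in a rigidly moving region is the device of~\cite{CF,EPT}. What we add is their use to obtain limit motions which are recurrent and not precompact.

Section~\ref{s2} contains the definitions. In Section~\ref{s3} we give a criterion for the relaxation of passive scalars, and in Section~\ref{s4} we construct smooth frequency functions violating it. These are applied to fluids in Section~\ref{s5} and to plasmas in Section~\ref{s6}. The planar example is in Section~\ref{s7}.

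\section{Limit motions and coarse-grained norms}\label{s2}

Throughout, $\T=\R/2\pi\Z$ and $\wto$ denotes weak convergence. Let $H$ be a separable Hilbert space, always an $L^2$-space below, and let $q:\R\to H$ be a bounded curve.

\begin{definition}
The \emph{limit set} $\Omega(q)$ consists of the weak limits of sequences $q(t_n)$ with $t_n\to+\infty$. A curve $q_*$ is a \emph{limit motion} of $q$ if for some sequence $t_n\to+\infty$ we have $q(t_n+t)\wto q_*(t)$ for all $t\in\R$. We say that $q$ \emph{relaxes} if the orbit $q_*(\R)$ of each limit motion is precompact in the norm of $H$. We call $q$ \emph{recurrent} if $q(t_n)\to q(0)$ in norm for some $t_n\to+\infty$.
\end{definition}

For Yudovich solutions in a compact 2D domain the limit motions are the solutions with initial data in the limit set. Thus Shnirelman's conjecture says that the curve $t\mapsto\omega(t)\in L^2$ always relaxes. We use limit motions so that the definition does not depend on a uniqueness theorem for weak solutions.

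The limit set determines what is seen at finite resolution. Let $P_N$ be an increasing sequence of orthogonal projections of finite rank, converging strongly to the identity.

\begin{lemma}\label{coarse}
For every $N$ one has $\liminf_{t\to+\infty}\|P_Nq(t)\|\le\inf_{h\in\Omega(q)}\|h\|$, while
$$
\lim_{N\to\infty}\limsup_{t\to+\infty}\|P_Nq(t)\|=\sup_{h\in\Omega(q)}\|h\|\,.
$$
\end{lemma}

\begin{proof}
Bounded sequences have weakly convergent subsequences, and $P_N$ turns weak convergence into norm convergence. So the limit points of $\|P_Nq(t)\|$ are the numbers $\|P_Nh\|$, $h\in\Omega(q)$. It remains to note that $\|P_Nh\|$ increases to $\|h\|$.
\end{proof}

\section{A relaxation criterion for integrable flows}\label{s3}

Let $I=[a,b]$ and let $\nu\in C^1(I)$ be real-valued. The flow $\dot\theta=\nu(y)$, $\dot y=0$ on the annulus $\T\times I$ acts on $L^2(\T\times I)$ by the unitary operators
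$$
(U_tw)(\theta,y)=w(\theta-t\nu(y),y)\,.
$$
Let $A\subset I$ be the union of the level sets of $\nu$ that have positive measure. There are at most countably many of them. Denote by $\sigma_\nu$ the image under $\nu$ of the Lebesgue measure on $I\setminus A$. This measure has no atoms.

Let $H_c$ be the space of functions which vanish for $y\in A$ and have zero mean in $\theta$ for a.e.\ $y$, and let $H_p$ be its orthogonal complement. Both spaces are $U_t$-invariant. The next lemma is a standard piece of spectral theory.

\begin{lemma}\label{split}
If $w\in H_p$, the orbit of $w$ is precompact. If $w\in H_c$, then $U_tw\wto0$ as $t\to+\infty$ along a set of density one. In particular, no nonzero element of $H_c$ has a precompact forward orbit.
\end{lemma}

\begin{proof}
After complexification, $H_p$ is the closed span of the functions of $y$ alone and of the functions $e^{ik\theta}g(y)$, where $g$ vanishes outside one level set of $\nu$. These are eigenfunctions of $U_t$, and the vectors with precompact orbit form a closed subspace. This proves the first claim.

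For $w,w'\in H_c$ with Fourier coefficients $w_k(y)$, $w'_k(y)$ we have
\begin{equation}\label{corr}
\langle U_tw,w'\rangle=2\pi\sum_{k\ne0}\int_{I\setminus A}e^{-ikt\nu(y)}\,w_k(y)\overline{w'_k(y)}\,dy\,.
\end{equation}
This is the Fourier transform of a finite complex measure without atoms. By Wiener's theorem the mean of its squared modulus over $[0,T]$ tends to zero. Take a sequence $w^j$ dense in the unit ball of $H_c$. The bounded nonnegative function $\sum_j2^{-j}|\langle U_tw,w^j\rangle|^2$ also has means tending to zero, so it tends to zero along a set of density one. This proves the second claim. The last one follows because $\|U_tw\|=\|w\|$.
\end{proof}

\begin{proposition}\label{criterion}
The curve $t\mapsto U_tw$ relaxes for every $w\in L^2(\T\times I)$ if and only if the Fourier transform $\hat\sigma_\nu(t)=\int e^{-its}d\sigma_\nu(s)$ tends to zero at infinity.
\end{proposition}

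\begin{proof}
Suppose that $\hat\sigma_\nu\to0$. Finite combinations of the functions $e^{i\xi s}$ are dense in $L^1(\sigma_\nu)$. Hence the Fourier transform of any finite measure which is absolutely continuous with respect to $\sigma_\nu$ also tends to zero. So each term of the uniformly convergent series~\eqref{corr} tends to zero, and $U_tw\wto0$ for all $w\in H_c$. Every limit motion of an arbitrary $w$ is therefore an orbit in $H_p$, and is precompact.

Conversely, suppose that $\hat\sigma_\nu$ does not tend to zero. Since $|\hat\sigma_\nu|$ is even, there is a sequence $t_n\to+\infty$ with $\hat\sigma_\nu(t_n)\to c\ne0$. Put $w=1_{I\setminus A}(y)\cos\theta\in H_c$. Along a subsequence $U_{t_n}w\wto w_*\in H_c$, and $\langle w_*,e^{i\theta}\rangle=\pi c\ne0$. By Lemma~\ref{split} the limit motion $U_tw_*$ is not precompact.
\end{proof}

\begin{example}\label{twist}
If $\nu'\neq0$ almost everywhere on $I\setminus A$, then $\sigma_\nu$ is absolutely continuous and every scalar relaxes. This is the usual phase mixing, cf.~\cite[Theorem~4.1]{El}. It covers all analytic $\nu$.
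\end{example}

\section{Kronecker frequency functions}\label{s4}

We now show that the criterion can fail for smooth $\nu$, and in the strongest possible way. Fix a Cantor set $K\subset(a,b)$ of positive Lebesgue measure. Its measure $|K|$ can be as close to $b-a$ as we wish.

\begin{definition}\label{kron}
A function $\nu\in C^\infty(I)$ is a \emph{Kronecker frequency} for $K$ if:
\begin{enumerate}
\item $\nu'\ne0$ almost everywhere on $I\setminus K$;
\item for each locally constant function $\zeta:K\to\{|\zeta|=1\}$ there are $t_n\to+\infty$ such that $e^{-it_n\nu}\to\zeta$ uniformly on $K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{exist}
For each $\nu_0\in\R$ there are Kronecker frequencies $\nu=\nu_0+\eta$, where $\eta\in C^\infty(\R)$ is supported in $I$ and is arbitrarily small in the $C^\infty$-topology.
\end{lemma}

\begin{proof}
Let $\cX_0$ be the space of smooth real functions, supported in $I$, which are locally constant in a neighborhood of $K$. Its $C^\infty$-closure $\cX$ is a Fr\'echet space. By Baire's theorem it suffices to show that each of the two conditions holds for a residual set of $\eta\in\cX$.

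Let $J\subset(a,b)\setminus K$ be a compact interval with rational endpoints. The set of $\eta$ whose critical points in $J$ are all nondegenerate is open. It is also dense. Indeed, take $\chi\in C_c^\infty((a,b)\setminus K)$ equal to $1$ near $J$. Then $\eta-sy\chi$ lies in this set whenever $s$ is a regular value of $\eta'$, and by Sard's theorem there are arbitrarily small such $s$. Intersecting over all $J$ we get a residual set of functions with at most countably many critical points outside $K$.

The set $K$ has countably many relatively clopen subsets. So there are countably many locally constant functions $\zeta$ on $K$ whose values are roots of unity, and it is enough to verify condition~2 for these. For such a $\zeta$ and $n\ge1$ consider the open set
$$
G_{\zeta,n}=\Big\{\eta\in\cX:\ \max_K\big|e^{-it(\nu_0+\eta)}-\zeta\big|<1/n\ \text{ for some }t>n\Big\}\,.
$$
Given $\eta\in\cX_0$, split $K$ into nonempty clopen sets $K_1,\dots,K_m$ on which both $\eta$ and $\zeta$ are constant. Choose $\chi_j\in\cX_0$ equal to $1$ near $K_j$ and to $0$ near $K\setminus K_j$. There are arbitrarily small $s_1,\dots,s_m$ for which the values $c_j$ of $\nu_0+\eta+\sum_l s_l\chi_l$ on the sets $K_j$ are linearly independent over the rationals. By Kronecker's theorem the curve $(e^{-itc_1},\dots,e^{-itc_m})$, $t>n$, is dense in the $m$-torus. Hence $\eta+\sum_l s_l\chi_l\in G_{\zeta,n}$, and $G_{\zeta,n}$ is dense. Condition~2 holds on the intersection of these sets.
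\end{proof}

Let $\B$ be the set of complex functions $z\in L^\infty(I)$ with $|z|\le1_K$. For $z\in\B$ put
\begin{equation}\label{wz}
w_z(t,\theta,y)=\operatorname{Re}\big(z(y)\,e^{i(\theta-t\nu(y))}\big)\,.
\end{equation}

\begin{theorem}\label{model}
Let $\nu$ be a Kronecker frequency for $K$, let $\beta\in C^\infty(I)$ be a real function equal to $1$ on $K$, and let
$$
w(t,\theta,y)=\beta(y)\cos(\theta-t\nu(y))\,.
$$
Then the following holds in $L^2(\T\times I)$.
\begin{enumerate}
\item The limit motions of $w$ are exactly the curves $w_z$, $z\in\B$, and $\Omega(w)=\{w_z(0):z\in\B\}$.
\item Each $w_z$ is recurrent. Its forward orbit is precompact only if $z=0$.
\item If $|z|=1_K$, then $\Omega(w_z)=\Omega(w)$.
\item $w(t)\wto0$ as $t\to+\infty$ along a set of density one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be the set of weak-$*$ limits in $L^\infty(I)$ of sequences $e^{-it_n\nu}$, $t_n\to+\infty$. It is weak-$*$ closed, since the unit ball is metrizable in this topology. We claim that $Z=\B$.

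If $g$ is smooth and compactly supported in the open set $\{y\in(a,b):\nu'(y)\ne0\}$, then $\int e^{-it\nu}g\,dy\to0$ by integration by parts. In view of condition~1, each $z\in Z$ vanishes a.e.\ outside $K$. Thus $Z\subset\B$. By condition~2, the set $Z$ contains every locally constant unimodular function on $K$, extended by zero.

It remains to see that these functions are dense in $\B$. Locally constant functions are dense in $L^1(K)$. So it suffices, given $z\in\B$ and a clopen partition $\{K_j\}$ of $K$, to find $\zeta$ with $\int_{K_j}\zeta$ arbitrarily close to $\int_{K_j}z$ for all $j$. We may ignore the sets $K_j$ of measure zero. The mean of $z$ over $K_j$ lies in the closed unit disc, so it is the midpoint of two unimodular numbers. The function $y\mapsto|K_j\cap[a,y]|$ is continuous and $K$ is nowhere dense. Cutting $K_j$ at a suitable point outside $K$, we therefore get two clopen sets of nearly equal measure. Let $\zeta$ take the two unimodular values on these sets. This proves the claim.

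If $e^{-it_n\nu}\to z$ weak-$*$, then $w(t_n+t)\wto w_z(t)$ for every $t$, because $\beta z=z$. Any sequence $t_n\to+\infty$ has a subsequence of this kind, and item~1 follows. The same argument gives item~3, since $z\B=\B$ when $|z|=1_K$. Recurrence follows from condition~2 with $\zeta\equiv1$.

Finally, condition~2 implies that $\nu$ is injective on $K$. Together with condition~1 this shows that all level sets of $\nu$ have measure zero. Hence $A$ is empty and $w(0),w_z(0)\in H_c$. Lemma~\ref{split} gives item~4 and the rest of item~2.
\end{proof}

Nothing changes if the measure $d\theta\,dy$ is multiplied by a positive continuous function of $y$. We use this without further comment.

\begin{corollary}\label{passive}
Every planar domain carries a smooth, compactly supported steady Euler flow and a smooth passive scalar, transported by this flow, which does not relax.
\end{corollary}

\begin{proof}
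Take polar coordinates $(r,\theta)$ in a disc of radius $R$ contained in the domain, and $I\subset(0,R)$. Let $\nu$ be given by Lemma~\ref{exist} with $\nu_0=0$. The circular flow $\nu(r)\p_\theta$ is steady. Apply Theorem~\ref{model} with $\beta$ supported in the interior of $I$.
\end{proof}

\begin{remark}
It is stated in~\cite[Remark~4.6]{El} that the analogue of the relaxation conjecture holds for passive scalars in every autonomous $C^1$ velocity field. Corollary~\ref{passive} shows that the part of this statement concerning all weak limits needs an additional hypothesis. For flows of the form considered here, Proposition~\ref{criterion} gives the necessary and sufficient one. Without it, Lemma~\ref{split} gives the conclusion only after a set of times of density zero is discarded.
\end{remark}

\section{A non-relaxation theorem for the 3D Euler equation}\label{s5}

In this section the $L^2$-norm on $\T^3$ is taken with respect to the normalized volume, and $P_N$ is the projection on the Fourier modes with $|k|\le N$.

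\begin{theorem}\label{t3D}
Let $0<\e<1/2$, and let $\mathcal U$ be a $C^\infty$-neighborhood of the Kolmogorov flow $(0,0,\cos x_1)$. There is a solution $u\in C^\infty(\R\times\T^3)$ of~\eqref{euler} with $u(0)\in\mathcal U$ and the following properties.
\begin{enumerate}
\item Its limit set in $L^2(\T^3)$ is convex and infinite-dimensional. All its limit motions are recurrent weak solutions of~\eqref{euler} with constant energy.
\item Exactly one limit motion has a precompact orbit, so $u$ does not relax. Some limit motions have orbits which are weakly dense in $\Omega(u)$.
\item For all sufficiently large $N$,
$$
\liminf_{t\to+\infty}\|P_Nu(t)\|^2<\e\|u(0)\|^2\,,\qquad
\limsup_{t\to+\infty}\|P_Nu(t)\|^2>(1-\e)\|u(0)\|^2\,.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $I=[0,2\pi]$ and $|K|>2\pi(1-\e)$. Let $\nu$ be a Kronecker frequency given by Lemma~\ref{exist} with $\nu_0=0$. It is flat at the endpoints of $I$, so it defines a smooth function on $\T$. Put
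\begin{align*}
u(t,x)&=\big(\nu(x_2),\,0,\,\cos(x_1-t\nu(x_2))\big)\,,\\
u_z(t,x)&=\big(\nu(x_2),\,0,\,w_z(t,x_1,x_2)\big)\,,\qquad z\in\B\,.
\end{align*}
A bounded field $v=(\nu(x_2),0,w(t,x_1,x_2))$ is divergence-free and satisfies, in the sense of distributions,
$$
\p_tv+\diver(v\otimes v)=(0,\,0,\,\p_tw+\nu\,\p_1w)\,.
$$
Thus $u$ and $u_z$ solve~\eqref{euler} with $p=0$. We choose $\nu$ so small that $u(0)\in\mathcal U$ and $\|\nu\|^2<\e/2$.

By Theorem~\ref{model} with $\beta\equiv1$, the limit motions of $u$ are the curves $u_z$. For all $t$,
$$
\|u(t)\|^2=\|\nu\|^2+\frac12\,,\qquad
\|u_z(t)\|^2=\|\nu\|^2+\frac1{4\pi}\int_K|z|^2\,dy\,.
$$
Items 1 and 2 now follow from that theorem. The last expression is less than $\e\|u(0)\|^2$ for $z=0$ and greater than $(1-\e)\|u(0)\|^2$ for $z=1_K$. So item~3 follows from Lemma~\ref{coarse}.
\end{proof}

Approximating $z$ in $L^2$ by smooth functions, we see that each $u_z$ is a limit of smooth solutions in the $L^2$-norm, uniformly for $t\in\R$. So the failure of relaxation is not due to the non-uniqueness of weak solutions.

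In dimension two the density can serve as the passive quantity. The Euler equation with variable density is
\begin{equation}\label{inhom}
\p_t\rho+u\cdot\nabla\rho=0\,,\qquad \rho\,(\p_tu+u\cdot\nabla u)=-\nabla p\,,\qquad\diver u=0\,.
\end{equation}

\begin{corollary}\label{density}
On $\T^2$ and in the channel $\T\times[0,2\pi]$, Eq.~\eqref{inhom} has global smooth solutions $(\rho,u)$ which do not relax in $L^2$, with initial data arbitrarily $C^\infty$-close to $(1,0)$.
\end{corollary}

\begin{proof}
With $\nu$ as above and a small $\delta>0$, take $u=(\nu(x_2),0)$, $p=0$ and $\rho=1+\delta\cos(x_1-t\nu(x_2))$, and apply Theorem~\ref{model}.
\end{proof}

\section{A non-relaxation theorem for the Vlasov--Poisson equation}\label{s6}

Consider a collisionless plasma on $\T^d$, $d\ge2$, described by
\begin{equation}\label{VP}
\p_tf+v\cdot\nabla_xf-\nabla\phi\cdot\nabla_vf=0\,,\qquad -\Delta\phi=\int_{\R^d}f\,dv-1\,.
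\end{equation}
We write $v=(v_1,v')$ and $M_d(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. Here the frequency cannot be prescribed directly, because it is determined by the self-consistent potential. We first find a potential with the required frequencies and then realize it by a steady state.

Call a function $\Phi\in C^\infty(\T)$ a \emph{well} if it is even, $\Phi(0)=0$, $\Phi'>0$ on $(0,\pi)$, and $\Phi$ is a quadratic polynomial near $0$ and near $\pi$.

\begin{lemma}\label{well}
Let $\nu=1+\eta$, where $\eta\in C^\infty(\R)$ is supported in $I=[1/8,1/4]$ and has a sufficiently small $C^1$-norm. There is a well $\Phi$ with $\max\Phi>1/2$ such that, for each $y\in I$, the closed orbit of the equation $\ddot x=-\Phi'(x)$ with energy $y$ has period $2\pi/\nu(y)$.
\end{lemma}

\begin{proof}
The Abel transform $\cJ g(s)=\int_0^sg(y)(s-y)^{-1/2}dy$ satisfies $\cJ^2g(s)=\pi\int_0^sg$. Put $\tau=2\pi/\nu-2\pi$ and
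$$
X(s)=\sqrt{2s}+\frac1{2\sqrt2\,\pi}\,\cJ\tau(s)\,,\qquad 0\le s\le1\,.
$$
The function $\cJ\tau$ is smooth, vanishes for $s\le1/8$, and has derivative $\cJ\tau'$. For small $\eta$ we thus have $X'>0$ on $(0,1]$ and $X(1)<\pi$. The inverse function $\Phi$ of $X$ is smooth on $[0,X(1)]$ and equals $x^2/2$ near $0$. Extend its restriction to $[0,X(1/2)]$ to a well. The period of the orbit with energy $y\in I$ is
$$
4\int_0^{X(y)}\frac{dx}{\sqrt{2(y-\Phi(x))}}=2\sqrt2\,\cJ X'(y)=2\pi+\frac1\pi\cJ^2\tau'(y)=\frac{2\pi}{\nu(y)}\,.\qedhere
$$
\end{proof}

\begin{lemma}\label{bgk}
Let $\Phi$ be a well. For all small $\e>0$, Eq.~\eqref{VP} has a smooth steady solution
$$
\phi=\e^2\Phi(x_1)\,,\qquad f_*=F\big(\tfrac12v_1^2+\phi\big)\,M_{d-1}(v')\,,
$$
such that $|f_*-M_d|\le C\e M_d$, where $C$ does not depend on $\e$.
\end{lemma}

\begin{proof}
Any function of this form solves the steady transport equation in~\eqref{VP}. With the notation $\cA F(s)=\int_\R F(s+\xi^2/2)\,d\xi$, the Poisson equation reads
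\begin{equation}\label{poisson}
\cA F(\phi)=1-\phi''\,.
\end{equation}
Passing to polar coordinates we find $\cA^2g(s)=2\pi\int_s^\infty g$. Hence
\begin{equation}\label{inverse}
\cA\Big(-\frac1{2\pi}\cA N'\Big)=N\qquad\text{for } N\in C_c^\infty(\R)\,.
\end{equation}

Since $\Phi$ is even, $\Phi'>0$ on $(0,\pi)$, and $\Phi''$ is constant near $0$ and near $\pi$, we can write $\Phi''=G(\Phi)$ with $G\in C^\infty(\R)$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on the range of $\Phi$, and set
$$
r_\e(s)=\chi(s)\Big(\frac{1-e^{-\e^2s}}{\e^2}-G(s)\Big)\,,\qquad
F(E)=\frac{e^{-E}}{\sqrt{2\pi}}-\frac{\e}{2\pi}\,(\cA r_\e')(E/\e^2)\,.
$$
Applying~\eqref{inverse} to $N(s)=\e^2r_\e(s/\e^2)$ we get $\cA F(s)=e^{-s}+\e^2r_\e(s/\e^2)$. For $s=\e^2\Phi$ this equals $1-\e^2G(\Phi)$, which is~\eqref{poisson}.

The functions $r_\e$, $0<\e\le1$, are bounded in $C^1$ and have a common compact support. So for $E\ge0$ the second term in $F$ is $O(\e)$, and it vanishes when $E\ge C\e^2$. As $e^{-\phi}=1+O(\e^2)$, the bound on $f_*-M_d$ follows.
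\end{proof}

Let $S(f)=-\int f\log f\,dx\,dv$ be the entropy. For a positive integer $m$, let $\Pi_mf$ be obtained by averaging $f$ over the cubes of side $2\pi/m$ of the standard grid in $\T^d\times\R^d$. The quantity $S(\Pi_mf)$ is the \emph{coarse-grained entropy}.

\begin{theorem}\label{tVP}
Let $d\ge2$ and $0<\delta<1$. There is a global smooth solution $f$ of~\eqref{VP}, with $|f(t)-M_d|\le\delta M_d$ for all $t$, which has the following properties.
\begin{enumerate}
\item Its limit set in $L^2(\T^d\times\R^d)$ is convex and infinite-dimensional. All its limit motions are recurrent weak solutions of~\eqref{VP}.
\item Exactly one limit motion has a precompact orbit, so $f$ does not relax.
\item There is $c>0$ such that for all sufficiently large $m$,
$$
\limsup_{t\to+\infty}S(\Pi_mf(t))-\liminf_{t\to+\infty}S(\Pi_mf(t))\ge c\,.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $I=[1/8,1/4]$ and a Kronecker frequency $\nu=1+\eta$ with $\eta$ small. Let $\Phi$ be given by Lemma~\ref{well}, and $\phi,f_*$ by Lemma~\ref{bgk}. In the $(x_1,v_1)$-cylinder consider the annulus
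$$
y:=\Phi(x_1)+\frac{v_1^2}{2\e^2}\in I\,.
$$
It is foliated by closed orbits of the system $\dot x_1=v_1$, $\dot v_1=-\phi'(x_1)$, with frequencies $\e\nu(y)$. Let $\theta\in\T$ be the time along an orbit, counted from $\{x_1=0,\ v_1>0\}$ and multiplied by $\e\nu(y)$. Then $(\theta,y)$ are smooth coordinates, $\dot\theta=\e\nu(y)$, and $dx_1dv_1=\e\,\nu(y)^{-1}d\theta\,dy$.

Take $\beta$ supported in the interior of $I$, and a nonzero $g\in C_c^\infty(\R^{d-1})$ with $\int g\,dv'=0$. This is where we use $d\ge2$. With $w$ and $w_z$ as in Theorem~\ref{model}, extended by zero outside the annulus, define
$$
f(t)=f_*+\e\,w(\e t,\theta,y)\,g(v')\,,\qquad f_z(t)=f_*+\e\,w_z(\e t,\theta,y)\,g(v')\,.
$$
The added terms are constant along the characteristics of $\phi$, and their integrals in $v$ vanish at every $(t,x)$. Hence $f$ and $f_z$ solve~\eqref{VP} with the potential $\phi$. The added terms are $O(\e)$ and are supported in a compact set independent of $\e$, $t$ and $z$. So for small $\e$ all these solutions differ from $M_d$ by at most $\delta M_d$. Items 1 and 2 follow from Theorem~\ref{model}.

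To prove item~3, let $f^1=f_z(0)$ with $z=1_K$. Both $f^1$ and $f_*$ belong to $\Omega(f)$. They agree outside the annulus, and on the annulus $f_*$ is the average of $f^1$ in $\theta$. Since $f^1\ne f_*$, the strict form of Jensen's inequality gives
$$
2c:=S(f_*)-S(f^1)>0\,.
$$
For fixed $m$, the function $\Pi_mf(t)-\Pi_mf_*$ is determined by finitely many continuous linear functionals of $f(t)$. Therefore $S(\Pi_mf_*)$ and $S(\Pi_mf^1)$ are both limit points of $S(\Pi_mf(t))$. Their difference is an integral over a fixed compact set, where the functions involved lie between two positive constants. By Lebesgue's differentiation theorem and dominated convergence it tends to $2c$ as $m\to\infty$.
\end{proof}

The electric field of this solution is steady. What mixes and unmixes is the distribution function.

\section{A recurrent solution of the 2D Euler equation on the plane}\label{s7}

We now return to the homogeneous equation~\eqref{vort}. On $\R^2$, a divergence-free field in the Schwartz class is recovered from its vorticity by the Biot--Savart law. So for such fields it is enough to verify~\eqref{vort}.

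\begin{lemma}\label{insert}
Let $v(t)$ be a smooth solution, supported for all $t$ in a closed disc $D$ with center $c$. Let
$$
V(x)=\lambda\,\chi(|x-c|)\,(x-c)^\perp\,,
$$
where $\lambda\in\R$ and the smooth cutoff $\chi(|x-c|)$ is compactly supported and equal to $1$ near $D$. Denote by $R_t$ the rotation about $c$ through the angle $\lambda t$. Then $V+(R_t)_*v(t)$ is a solution.
\end{lemma}

\begin{proof}
Put $\tilde v=(R_t)_*v$ and $\tilde\omega=\curl\tilde v=(\curl v)\circ R_t^{-1}$. Both are supported in $D$, where $V$ generates the rotations $R_t$. Hence $\p_t\tilde\omega+(V+\tilde v)\cdot\nabla\tilde\omega=0$. The function $\curl V$ is radial about $c$ and is constant near $D$, so $(V+\tilde v)\cdot\nabla\curl V=0$. Adding the two equations we get~\eqref{vort}.
\end{proof}

Fix two nonzero, smooth, compactly supported steady velocity fields $v_+$ and $v_-$, with supports in $\{x_1>0\}$ and $\{x_1<0\}$ respectively. For instance, they can be circular vortices. Their sum is a steady solution.

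\begin{theorem}\label{tplane}
Each neighborhood of $v_++v_-$ in the Schwartz space contains the initial velocity of a global solution $u$ of the 2D Euler equation, in the Schwartz class at all times, with the following properties.
\begin{enumerate}
\item There are $T_n\to+\infty$ such that $u(T_n+t)\to u(t)$ in the Schwartz space for every $t$. Thus $\omega=\curl u$ is one of its own limit motions.
\item There are points $c_n\in\R^2$, $|c_n|\to\infty$, and a function $\omega_+\ne0$ such that
\begin{equation}\label{splitting}
\omega(T_n/2)-\curl v_--\omega_+(2c_n-\cdot\,)\to0\qquad\text{in }L^2(\R^2)\,.
\end{equation}
\end{enumerate}
Consequently the orbit of $\omega$ is not precompact in $L^2(\R^2)$, even modulo translations, and $\omega$ does not relax.
\end{theorem}

\begin{proof}
Let $\|\cdot\|_n$ be an increasing sequence of norms defining the Schwartz topology, each of which dominates the $H^1$-norm. We may assume that the given neighborhood contains the closed unit ball about $v_++v_-$ in the norm $\|\cdot\|_1$.
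\medskip

\noindent{\bf Step 1}: We construct smooth solutions $v_n(t)$, periodic in time with period $T_n$ and supported in compact sets $C_n\subset\{x_1>0\}$. Start with $v_0=v_+$, $C_0=\supp v_+$ and $T_0=1$.

Suppose that $v_{n-1}$ is given. Since $C_{n-1}$ is a compact subset of the open half-plane, it lies in a closed disc $D_n\subset\{x_1>0\}$ whose center $c_n$ satisfies $|c_n|\ge n$. Let $C_n$ be a slightly larger concentric closed disc, also in the half-plane. Apply Lemma~\ref{insert} to $v_{n-1}$ and $D_n$, with a cutoff supported in $C_n$ and with $\lambda=2\pi/T_n$, where $T_n$ is an even multiple of $T_{n-1}$. We obtain a $T_n$-periodic solution
$$
v_n(t)=V_n+(R^n_t)_*v_{n-1}(t)\,.
$$
As $T_n\to\infty$, it converges to $v_{n-1}$ with all derivatives, uniformly on bounded time intervals, and its support stays in $C_n$. So we can choose $T_n$ such that
\begin{equation}\label{close}
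\|v_n(t)-v_{n-1}(t)\|_n\le2^{-n}\qquad\text{for }|t|\le2T_{n-1}\,.
\end{equation}

\noindent{\bf Step 2}: By~\eqref{close} the sequence $v_n$ converges in the Schwartz space, locally uniformly in time, to a solution $v$ supported in $\{x_1\ge0\}$. Moreover,
\begin{equation}\label{tail}
\|v(t)-v_n(t)\|_n\le2^{-n}\qquad\text{for }|t|\le2T_n\,,\quad n\ge1\,.
\end{equation}
The supports of $v$ and $v_-$ are disjoint, so $u=v+v_-$ is a solution. Its initial value lies in the given neighborhood, because $\|v(0)-v_+\|_1\le1$. Since $v_n$ is $T_n$-periodic, \eqref{tail} gives
$$
\|u(T_n+t)-u(t)\|_n\le2^{1-n}\qquad\text{for }|t|\le T_n\,.
$$
This proves item~1.
\medskip

\noindent{\bf Step 3}: The time $T_n/2$ is a period of $v_{n-1}$, and $R^n_{T_n/2}$ is the half-turn $x\mapsto2c_n-x$. Hence
$$
\curl v_n(T_n/2)=\curl V_n+\big(\curl v_{n-1}(0)\big)(2c_n-\cdot\,)\,.
$$
Here $V_n=v_n(0)-v_{n-1}(0)\to0$ and $v_{n-1}(0)\to v(0)$ in $H^1$. Together with~\eqref{tail} this proves~\eqref{splitting} with $\omega_+=\curl v(0)$. On $D_1$ the function $\omega_+$ differs from $\curl v_+$ by a constant. As $\curl v_+$ is nonzero and vanishes on the boundary of $D_1$, it is not constant there, and so $\omega_+\ne0$.

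By~\eqref{splitting}, a fixed positive amount of enstrophy lies in each of two discs of fixed radius whose distance tends to infinity. No sequence of translates of the functions $\omega(T_n/2)$ can therefore have a subsequence converging in $L^2$.
\end{proof}

\begin{remark}\label{last}
Let us indicate the limits of these results.
\begin{itemize}
\item Neither construction applies to a homogeneous fluid in a compact 2D domain. The one in this section needs unbounded space. The one in Sections~\ref{s5} and~\ref{s6} needs a component of the unknown which does not influence the transporting field, while every nonconstant perturbation of a 2D vorticity changes the velocity. For a similar reason we do not treat Eq.~\eqref{VP} with $d=1$.
\item The solutions are special. They refute relaxation as a statement about all initial data, which is how Shnirelman's conjecture is formulated. They say nothing about generic data, nor about \v Sver\'ak's companion conjecture that generic orbits are not precompact~\cite[Conjecture~3]{DE}.
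\item The examples are not analytic. By Example~\ref{twist}, analytic frequency functions cannot produce the effect used in Sections~\ref{s5} and~\ref{s6}.
\end{itemize}
\end{remark}

\end{document}
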